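\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathds{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the exact conversion of squeezing into entanglement for two-mode and multi-mode Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement potential of a Gaussian state is the largest entanglement of formation that passive optics can produce from it. Li \emph{et al.} conjectured, on numerical evidence, that for two modes it is a fixed function of the squeezing of formation, and they left the multi-mode case open. We prove their conjecture and then treat any number of modes. For a single copy of a state, we bound the potential from both sides by the squeezing of formation and characterise the states that reach the upper bound. A three-mode example shows that no minimisation over pure Gaussian preparations gives the potential in general. For two copies this obstruction disappears: the potential of every Gaussian state equals an explicit squeezing measure, and it is attained by a fixed array of balanced beam splitters. This also gives the exact asymptotic rate at which passive optics turns squeezing into entanglement of formation.
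\end{abstract}

\maketitle

\section{Introduction}

In quantum optics, entanglement is usually made by interfering squeezed light. Beam splitters and phase shifters are cheap while squeezing is costly, so it is natural to ask how much entanglement such passive elements can draw from a given state. Wolf, Eisert and Plenio~\cite{WEP} answered this for Gaussian states and the logarithmic negativity of two output modes (see also Ref.~\cite{LSA}). Asb\'oth \emph{et al.}~\cite{ACR} named quantities of this kind entanglement potentials.

The question is harder for the entanglement of formation (EOF)~\cite{BDSW}, because the potential $\cP$ is then a maximum over circuits of a minimum over preparations. Tserkis \emph{et al.}~\cite{Tserkis} proved that two-mode Gaussian states obey $\cP\le h_0[\cS]$, where $\cS$ is the squeezing of formation (SOF)~\cite{ILW} and $h_0$ is an explicit increasing function. They showed equality for symmetric and for balanced correlated states. Upper bounds in terms of other nonclassicality measures appear in Ref.~\cite{HCD}. Li \emph{et al.}~\cite{Li} extended the equality to a six-parameter family and conjectured that every two-mode state can be steered into that family at constant SOF. They also asked whether the bound is valid, and whether it can be saturated, for more modes. Adesso~\cite{Adesso} and Gao and Adesso~\cite{GA} have since proved that Gaussian preparations are optimal for the EOF of Gaussian states. Those results concern a fixed bipartition. To our knowledge, the maximisation over circuits has remained open.

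In this work we prove the conjecture, so that $\cP=h_0[\cS]$ for all two-mode Gaussian states (Theorem~\ref{thm:two}). This is the case $k=1$ of the bounds
\begin{equation*}
k\,h_0[\cS/k]\le\cP\le h_0[\cS],\qquad k=\lceil N/2\rceil,
\end{equation*}
which we prove for $N$ modes, together with an exact formula under a non-degeneracy condition (Theorem~\ref{thm:N}). We then find exactly when the upper bound is saturated (Theorem~\ref{thm:sat}), and deduce that the exact formula can fail for three modes. Finally, we show that two copies of any $N$-mode Gaussian state $\sigma$ have
\begin{equation*}
\cP(\sigma\oplus\sigma)=\min_{\pi\le\sigma}\sum_{j=1}^N h_0[2r_j(\pi)],
\end{equation*}
where $r_j(\pi)$ are the squeezing parameters of the pure state $\pi$ (Theorem~\ref{thm:copies}). The optimal two-copy circuit does not depend on $\sigma$. All of these results come from one test for the optimality of a preparation $\pi\le\sigma$, which involves only the range of the noise $\sigma-\pi$.

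Section~\ref{sec:back} fixes notation. Section~\ref{sec:sat} introduces the test and settles the two-mode case, and Sec.~\ref{sec:multi} treats more modes. Section~\ref{sec:disc} discusses what remains open. The appendices prove the technical lemmas.

\section{Results}

\subsection{Background}\label{sec:back}

\subsubsection{Gaussian states and passive optics}

We describe an $N$-mode Gaussian state by its covariance matrix $\sigma$, with vacuum $\id$~\cite{Weedbrook}. Pure states, always denoted $\pi$, are the matrices $SS^\top$ with $S$ symplectic. We identify phase space with $\mathbb{C}^N$ through $v_j=x_j+ip_j$, so that the Euclidean inner product is $\langle u,v\rangle=\re(u^\dagger v)$. An interferometer is then a unitary $U$ on $\mathbb{C}^N$, acting as $\sigma\mapsto U\sigma U^{-1}$.

A \emph{passive circuit} appends vacuum modes, applies an interferometer and possibly discards modes. It acts as
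\begin{equation}\label{eq:circuit}
\sigma\mapsto\id+J(\sigma-\id)J^\dagger ,
\end{equation}
where $J$ is a complex-linear contraction. Every contraction occurs. For instance, attenuation with transmissivity $\eta$ multiplies one coordinate by $\sqrt\eta$.

For a complex symmetric matrix $Z$, let $H_Z$ be the real-linear map $u\mapsto Z\bar u$. These maps are exactly the real symmetric matrices that anticommute with multiplication by $i$. The eigenvalues of $H_Z$ are $\pm s_j(Z)$, where $s_1\ge s_2\ge\cdots$ denote singular values, and $UH_ZU^{-1}=H_{UZU^\top}$. The pure states are the matrices $e^{2H_Z}$.

A continuous function $\cF$ of pure states is extended to mixed states by
\begin{equation}\label{eq:roof}
\cF(\sigma)\coloneqq\min\{\cF(\pi)\mid\pi\le\sigma\}.
\end{equation}
The feasible set is compact, and we call a minimiser \emph{$\cF$-optimal}. Note that
\begin{equation}\label{eq:pad}
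\pi\le\sigma\oplus\id\quad\Longrightarrow\quad\pi=\pi_0\oplus\id\ \text{ with }\pi_0\le\sigma .
\end{equation}
Indeed, the only covariance matrix below $\id$ is $\id$, and a pure marginal is uncorrelated with the other modes.

\subsubsection{Squeezing of formation}

By the Bloch-Messiah (Takagi) decomposition, an interferometer brings any pure state to the \emph{diagonal form}
\begin{equation}
e^{2H_R}=\bigoplus_{j=1}^N\diag(e^{2r_j},e^{-2r_j}),\qquad R=\diag(r_1,\dots,r_N),\quad r_1\ge\dots\ge r_N\ge0 .
\end{equation}
We set $r_j=0$ for $j>N$. The SOF~\cite{ILW} is the extension~\eqref{eq:roof} of $\cS(\pi)=\sum_jr_j$.

\subsubsection{Entanglement of formation and its potential}

Let Alice hold modes $a_1,a_2,\dots$ and Bob hold modes $b_1,b_2,\dots$. Every pure state has a \emph{Schmidt form}~\cite{BR}
\begin{equation}\label{eq:schmidt}
\pi=Le^{2H_Y}L^\top,\qquad Y=\frac12\begin{pmatrix}0&\Theta\\ \Theta^\top&0\end{pmatrix},
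\end{equation}
where $L$ is a local symplectic matrix and $\Theta$ is rectangular diagonal with entries $t_1\ge t_2\ge\dots\ge0$. The entropy of entanglement is $\cE(\pi)=\sum_jh_0[t_j]$, where
\begin{equation}
h_0[t]=\cosh^2\tfrac t2\,\ln\cosh^2\tfrac t2-\sinh^2\tfrac t2\,\ln\sinh^2\tfrac t2 .
\end{equation}
The derivative
\begin{equation}
h_0'[t]=\sinh t\,\ln\coth\tfrac t2=1-\sum_{n\ge1}\frac{2e^{-2nt}}{4n^2-1}
\end{equation}
is continuous, strictly increasing and concave on $[0,\infty)$, and $h_0[0]=h_0'[0]=0$. In particular, $h_0$ is increasing and strictly convex, and $h_0[t]+h_0[t']<h_0[t+t']$ for $t,t'>0$.

The extension $\cE(\sigma)$ is the Gaussian EOF, which cannot increase when a party discards modes~\cite{WGKWC}. Our proofs concern this quantity. By Theorem~1(a) of Ref.~\cite{GA}, it equals both the unrestricted EOF and the entanglement cost of every bipartite Gaussian state with finitely many modes. Our results therefore hold for those measures too.

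The \emph{EOF potential} $\cP(\sigma)$ is the supremum of $\cE$ over all passive circuits applied to $\sigma$ and all bipartitions of the output. For $N=2$, Ref.~\cite{Li} allows only two ancillas and two output modes. Our optimal two-mode circuit respects this restriction, so the two definitions agree.

We shall need two more squeezing measures, namely the extensions~\eqref{eq:roof} of
\begin{equation}
\cB(\pi)\coloneqq\sum_jh_0[r_{2j-1}+r_{2j}],\qquad \cQ(\pi)\coloneqq\frac12\sum_jh_0[2r_j].
\end{equation}
By Eq.~\eqref{eq:pad}, appending vacuum changes none of $\cS$, $\cB$ and $\cQ$. To treat $\cS$ and $\cB$ together, let $f$ be either $h_0$ or the identity function $\mathrm{id}$, and put
\begin{equation}
\cE_f(\pi)\coloneqq\sum_jf(t_j),\qquad\cB_f(\pi)\coloneqq\sum_jf(r_{2j-1}+r_{2j}).
\end{equation}
Thus $\cE_{h_0}=\cE$, $\cB_{h_0}=\cB$ and $\cB_{\mathrm{id}}=\cS$.

Appendix~\ref{app:spec} shows that every pure state obeys
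\begin{equation}\label{eq:major}
t_1+\dots+t_l\le r_1+\dots+r_{2l}\quad\text{for all }l ,
\end{equation}
whose case $l=1$ goes back to Ref.~\cite{WEP}. Since $f$ is increasing and convex, this weak majorisation gives $\cE_f\le\cB_f$~\cite{Bhatia}. In bounding $\cP$ from above, we may hand any discarded modes to Bob. As $\cB$ is unchanged by interferometers and by appended vacuum, we obtain
\begin{equation}\label{eq:upper}
\cP(\sigma)\le\cB(\sigma)\le\min\{h_0[\cS(\sigma)],\,\cQ(\sigma)\}.
\end{equation}
The second inequality follows from the superadditivity and the convexity of $h_0$.

\subsection{Saturating the EOF potential}\label{sec:sat}

We first give a test for the optimality of a pure state. We use it to identify a class of states whose squeezing converts fully into entanglement, and then to show that attenuation brings every two-mode state into that class.

\subsubsection{A test for optimality}

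Fix $\pi\le\sigma$ and a \emph{frame}, that is, a symplectic $S$ with $\pi=SS^\top$. Every pure state can be written as
\begin{equation}
\pi_X\coloneqq Se^{2H_X}S^\top
\end{equation}
with $X$ complex symmetric. We mostly use the diagonal frame $e^{H_R}$ and the Schmidt frame $Le^{H_Y}$. The following facts are proved in Appendix~\ref{app:spec}. The convexity in part (a) is due to Gao and Adesso~\cite{GA} for $\cE$, and part (c) is standard.

\begin{lemma}\label{lem:var}
(a) If $\cF$ is $\cE_f$ or a partial sum $r_1+\dots+r_l$, then
\begin{equation}\label{eq:convex}
\cF(\pi_{\epsilon X})\le(1-\epsilon)\cF(\pi)+\epsilon\cF(\pi_X)\quad\text{for all $X$ and }0\le\epsilon\le1 .
\end{equation}

(b) In the diagonal frame, $r_j(\pi_X)=s_j(R+X)+O(\|X\|^2)$. In the Schmidt frame, $t_j(\pi_X)=s_j(\Theta+2X_{AB})+O(\|X\|^2)$, where $X_{AB}$ is the off-diagonal block of $X$.

(c) Let $D$ be rectangular diagonal with entries $d_1\ge d_2\ge\dots\ge0$, of which $m$ are nonzero. Let $w_j$ be weights with $w_i=w_j$ whenever $d_i=d_j$. Then
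\begin{equation}
\sum_jw_j\,[s_j(D+\Delta)-d_j]=\sum_{j\le m}w_j\re\Delta_{jj}+w_{m+1}\|\Delta_0\|_1+O(\|\Delta\|^2).
\end{equation}
Here $\Delta_0$ is $\Delta$ without its first $m$ rows and columns, and the trace-norm term is absent if no $d_j$ vanishes.
\end{lemma}

Apply parts (b) and (c) with the weights $f'(t_j)$, and bound the trace norm below by the real part of the diagonal sum. This gives, in the Schmidt frame,
\begin{equation}\label{eq:slope}
\cE_f(\pi_X)\ge\cE_f(\pi)+2\sum_jf'(t_j)\re X_{a_jb_j}+o(\|X\|).
\end{equation}
For $f=h_0$ this is an equality, because $h_0'[0]=0$.

Define the \emph{noise space}
\begin{equation}
V\coloneqq S^{-1}\ran(\sigma-\pi),
\end{equation}
which is a real subspace of $\mathbb{C}^N$. Call a complex symmetric matrix $G$ \emph{admissible} if $v^\top Gv\ge0$ for all $v\in V$. This form involves no complex conjugation. Throughout, ``$\ge0$'' for a complex number means that it is real and non-negative. A change of frame $S\to SO$, with $O$ unitary, replaces $V$ by $O^{-1}V$ and the matrix $G$ of a linear function $\re\tr(GX)$ by $O^\top GO$. It therefore preserves admissibility.

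\begin{lemma}\label{lem:test}
(a) Suppose that $\cF(\pi_X)=\cF(\pi)+\max_{G\in\mathcal G}\re\tr(GX)+o(\|X\|)$ for a compact convex set $\mathcal G$ of complex symmetric matrices. If $\pi$ is $\cF$-optimal, then $\mathcal G$ contains an admissible matrix.

(b) Suppose that $\cF$ satisfies Eq.~\eqref{eq:convex}, and that $\cF(\pi_X)\ge\cF(\pi)+\re\tr(GX)+o(\|X\|)$ for an admissible $G$. Then $\pi$ is $\cF$-optimal.
\end{lemma}

The proof is in Appendix~\ref{app:test}. Reference~\cite{GA} uses a related stationarity condition for $\cE$, obtained from a supporting hyperplane when all symplectic eigenvalues of $\sigma$ exceed one. Lemma~\ref{lem:test} needs no such assumption, which matters here because vacuum ancillas violate it.

\subsubsection{A class of saturating states}

Consider $2k$ modes. The \emph{pairing circuit} $W$ shifts the phase of mode $2j$ by $\pi/2$, mixes it with mode $2j-1$ on a balanced beam splitter, and sends one output to each party:
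\begin{equation}\label{eq:W}
v_{a_j}=\frac{v_{2j-1}+iv_{2j}}{\sqrt2},\qquad v_{b_j}=\frac{v_{2j-1}-iv_{2j}}{\sqrt2},\qquad\text{so that}\quad 2v_{a_j}v_{b_j}=v_{2j-1}^2+v_{2j}^2 .
\end{equation}
To a pure state we attach the weights
\begin{equation}\label{eq:weights}
w_{2j-1}=w_{2j}=f'(r_{2j-1}+r_{2j}).
\end{equation}

\begin{proposition}\label{prop:class}
Let $\sigma\ge\pi=e^{2H_R}$ have $2k$ modes, and suppose that, in the diagonal frame,
\begin{equation}\label{eq:class}
\sum_{j=1}^{2k}w_jv_j^2\ge0\quad\text{for all }v\in V .
\end{equation}
Then $\cE_f(W\sigma W^{-1})=\cB_f(\sigma)=\cB_f(\pi)$.
\end{proposition}

\begin{proof}
On the first pair of modes,
\begin{equation}\label{eq:WRW}
WRW^\top=\frac{r_1-r_2}{2}\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{r_1+r_2}{2}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
and likewise on the other pairs. The maps $H_Z$ of the two terms commute, and the first is local. Hence $We^{H_R}W^{-1}$ is a Schmidt frame for $W\pi W^{-1}$, with $t_j=r_{2j-1}+r_{2j}$. In this frame the noise space is $WV$.

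The linear term in Eq.~\eqref{eq:slope} is $\re\tr(GX)$ with $v^\top Gv=2\sum_jf'(t_j)v_{a_j}v_{b_j}$. By Eqs.~\eqref{eq:W} and~\eqref{eq:class}, this $G$ is admissible. So $W\pi W^{-1}$ is $\cE_f$-optimal by Lemma~\ref{lem:test}(b), and
\begin{equation*}
\cB_f(\pi)=\cE_f(W\sigma W^{-1})\le\cB_f(\sigma)\le\cB_f(\pi).\qedhere
\end{equation*}
\end{proof}

\subsubsection{Reaching the class from any two-mode state}

Optimality for the SOF does not by itself imply Eq.~\eqref{eq:class}, because $\cS$ is not differentiable at a state with unsqueezed modes. On those modes, Lemma~\ref{lem:test} supplies a contraction in place of the identity. A contraction, however, is exactly what a lossy circuit implements.

\begin{proposition}\label{prop:loss}
Let $\sigma$ have $2k$ modes and let $\pi$ be $\cB_f$-optimal. Suppose that $w_i=w_j$ whenever $r_i=r_j$, as is always the case for $f=\mathrm{id}$. Then an interferometer, followed by attenuation of the modes with $r_j=0$, maps $\sigma$ to a state $\sigma'\ge e^{2H_R}$ that satisfies Eq.~\eqref{eq:class}. Consequently,
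\begin{equation}
\cE_f(W\sigma'W^{-1})=\cB_f(\sigma')=\cB_f(\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Step 1: Bring $\pi$ to diagonal form, and let $m$ be the number of nonzero $r_j$. By Lemma~\ref{lem:var}(b,c),
\begin{equation}\label{eq:Bslope}
\cB_f(\pi_X)=\cB_f(\pi)+\sum_{j\le m}w_j\re X_{jj}+w_{2k}\|X_0\|_1+o(\|X\|).
\end{equation}
The norm $\|X_0\|_1$ is the maximum of $\re\tr(G_0X_0)$ over complex symmetric contractions $G_0$. Lemma~\ref{lem:test}(a) therefore provides such a $G_0$ for which
\begin{equation*}
G=\diag(w_1,\dots,w_m)\oplus w_{2k}G_0
\end{equation*}
is admissible. If $m=2k$, the second block is absent and Eq.~\eqref{eq:class} already holds.

Step 2: Write $G_0=U_0^\top\eta\,U_0$, with $U_0$ unitary and $\eta$ diagonal with entries in $[0,1]$. Apply the circuit $J=\id_m\oplus\sqrt\eta\,U_0$. It acts only on modes in which $\pi$ is the vacuum, so it fixes $\pi$ and commutes with $e^{H_R}$. By Eq.~\eqref{eq:circuit}, the output is $\sigma'=\pi+J(\sigma-\pi)J^\dagger$. Since $\sigma-\pi\ge0$, the noise space of $\sigma'$ is $JV$. For $v\in V$,
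\begin{equation*}
\sum_jw_j(Jv)_j^2=v^\top Gv\ge0 ,
\end{equation*}
which is Eq.~\eqref{eq:class} for $\sigma'$. The last claim follows from Proposition~\ref{prop:class} and $\cB_f(\pi)=\cB_f(\sigma)$.
\end{proof}

The six-parameter family of Ref.~\cite{Li} consists of the states
\begin{equation}\label{eq:family}
K_{\mathrm{bs}}\left[\diag(e^{-2r_1},e^{2r_1},e^{2r_2},e^{-2r_2})+\phi\right]K_{\mathrm{bs}}^\top .
\end{equation}
Here $K_{\mathrm{bs}}$ maps $(v_1,v_2)$ to $(v_1+v_2,\,v_2-v_1)/\sqrt2$. In the coordinates $(x_1,p_1,x_2,p_2)$, the noise $\phi$ is any positive semidefinite matrix supported on the span of $(\alpha,0,1,0)$ and $(0,1,0,\alpha)$, where $|\alpha|\le e^{-r_1-r_2}$.

\begin{theorem}\label{thm:two}
Every two-mode Gaussian state satisfies
\begin{equation}
\cP(\sigma)=h_0[\cS(\sigma)].
\end{equation}
The potential is attained by a passive circuit that maps $\sigma$ into the family~\eqref{eq:family} and preserves the SOF. If $\cS(\sigma)>0$, one vacuum ancilla suffices.
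\end{theorem}

\begin{proof}
Proposition~\ref{prop:loss} with $f=\mathrm{id}$ gives a state $\sigma'$ with $\cS(\sigma')=\cS(\sigma)=r_1+r_2$, whose noise space $V'$ satisfies $v_1^2+v_2^2\ge0$. If $r_1>0$, only the second mode can be attenuated. For $k=1$ the two weights are equal, so Eq.~\eqref{eq:class} holds for $f=h_0$ as well. Proposition~\ref{prop:class} gives $\cE(W\sigma'W^{-1})=h_0[\cS(\sigma)]$, which meets the upper bound~\eqref{eq:upper}.

It remains to identify the output. Write $v=x+ip$ with $x,p\in\mathbb{R}^2$. The condition on $V'$ says that $|p|\le|x|$ and $x\cdot p=0$. The first relation makes $p$ a linear function of $x$ on $V'$. The second then forces $p=\beta(x_2,-x_1)$ for a single constant $\beta$, with $|\beta|\le1$.

Now multiply the first mode by $i$. This turns $e^{2H_R}$ into the diagonal matrix in Eq.~\eqref{eq:family}. It turns the vectors of $\ran(\sigma'-e^{2H_R})=e^{H_R}V'$ into
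\begin{equation*}
e^{r_2}x_2\,(\alpha,0,1,0)+e^{r_1}x_1\,(0,1,0,\alpha),\qquad\alpha=-\beta e^{-r_1-r_2}.
\end{equation*}
Applying $K_{\mathrm{bs}}$ thus yields a member of the family. Finally, $K_{\mathrm{bs}}\diag(i,1)$ equals $W$ up to output phases and an exchange of the parties.
\end{proof}

\subsubsection{Algorithm: The optimal two-mode circuit}

For $\cS(\sigma)>0$, the proof amounts to the following procedure.
\begin{enumerate}
\item Find an $\cS$-optimal $\pi$, for example by the convex program of Ref.~\cite{ILW}.
\item Apply an interferometer that brings $\pi$ to diagonal form.
\item If $r_2=0$, choose a complex $y$ with $|y|\le1$ and $v_1^2+yv_2^2\ge0$ on $V$. Shift the phase of mode 2 by $\frac12\arg y$ and attenuate it with transmissivity $|y|$.
\item Apply $W$.
\end{enumerate}
Step 3 is a semidefinite feasibility problem in two real unknowns, and Proposition~\ref{prop:loss} guarantees a solution. The layout of the circuit agrees with the one tested numerically in Ref.~\cite{Li}, but neither added noise nor a numerical maximisation of the EOF is needed.

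\subsection{Beyond two modes}\label{sec:multi}

\subsubsection{Bounds and an exact formula}

\begin{theorem}\label{thm:N}
Let $\sigma$ be an $N$-mode Gaussian state and let $k=\lceil N/2\rceil$. Then
\begin{equation}\label{eq:sandwich}
k\,h_0[\cS(\sigma)/k]\le\cP(\sigma)\le\cB(\sigma)\le h_0[\cS(\sigma)].
\end{equation}
Moreover, $\cP(\sigma)=\cB(\sigma)$ if $\sigma$ is pure, or if some $\cB$-optimal state has
\begin{equation}\label{eq:gap}
r_{2j}>r_{2j+1}\quad\text{for all }1\le j<k .
\end{equation}
\end{theorem}

\begin{proof}
The upper bounds are Eq.~\eqref{eq:upper}. If $N$ is odd, append one vacuum mode. Proposition~\ref{prop:loss} with $f=\mathrm{id}$ gives an output with $k$ modes per party and $\cE_{\mathrm{id}}=\cS(\sigma)$. Every pure state below this output has $t_1+\dots+t_k\ge\cS(\sigma)$. By Jensen's inequality its entanglement is at least $k\,h_0[\cS(\sigma)/k]$, which proves the lower bound.

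If $\sigma$ is pure, then $V=\{0\}$ and Proposition~\ref{prop:class} applies with $f=h_0$. Under Eq.~\eqref{eq:gap}, equal squeezing parameters belong to the same pair and so have equal weights. Proposition~\ref{prop:loss} then applies with $f=h_0$.
\end{proof}

At each value of the SOF, the rightmost bound in Eq.~\eqref{eq:sandwich} is attained by one squeezed mode together with vacua. For even $N$, the leftmost bound is attained by $N$ equally squeezed pure modes. So for even $N$, no better bounds in terms of the SOF exist.

Condition~\eqref{eq:gap} can sometimes be checked without any optimisation. Let $\lambda^\uparrow_j$ and $\lambda^\downarrow_j$ be the eigenvalues of $\sigma$ in increasing and decreasing order. Then $\pi\le\sigma$ implies $e^{-2r_j}\le\lambda_j^\uparrow$ and $e^{2r_j}\le\lambda_j^\downarrow$. It therefore suffices that $\lambda^\uparrow_{2j}\lambda^\downarrow_{2j+1}<1$ for all $j<k$.

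\subsubsection{The states that saturate the SOF bound}

\begin{theorem}\label{thm:sat}
Let $N\ge2$ and $\cS(\sigma)>0$. Let $\pi$ be $\cS$-optimal, and choose the input modes so that $\pi=e^{2H_R}$. Then $\cP(\sigma)=h_0[\cS(\sigma)]$ if and only if $r_3=0$ and
\begin{equation}\label{eq:satcond}
v_1^2+\ell(v)^2\ge0\quad\text{for all }v\in V .
\end{equation}
Here $\ell(v)=v_2$ if $r_2>0$. If $r_2=0$, then $\ell(v)=\sum_{j\ge2}\gamma_jv_j$ for some complex $\gamma_j$ with $\sum_j|\gamma_j|^2\le1$.
\end{theorem}

\begin{proof}
If the conditions hold, the circuit $Jv=(v_1,\ell(v))$ produces a two-mode state that satisfies Eq.~\eqref{eq:class} with $R=\diag(r_1,r_2)$. Proposition~\ref{prop:class} then gives saturation. For the converse, assume saturation. We show that an optimal circuit places the squeezing of $\pi$ in one mode per party, and then apply Lemma~\ref{lem:test}(a).

Step 1: The supremum defining $\cP$ is attained. We may assume that nothing is discarded, so that $J$ is an isometry. Its components on Alice's and Bob's sides have rank at most $N$. After local interferometers, each party therefore needs only $N$ modes. The isometries $\mathbb{C}^N\to\mathbb{C}^{2N}$ form a compact set. By Eq.~\eqref{eq:pad}, the output EOF is a minimum over $\pi'\le\sigma$ of continuous functions of $J$. It is thus upper semicontinuous and has a maximiser $J$.

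Let $\sigma_\out$ and $\pi_\out$ be the images of $\sigma$ and $\pi$ under this circuit, and let $t_j=t_j(\pi_\out)$. Then
\begin{equation*}
h_0[\cS(\sigma)]=\cE(\sigma_\out)\le\sum_jh_0[t_j]\le h_0\Big[\sum_jt_j\Big]\le h_0\Big[\sum_jr_j\Big]=h_0[\cS(\sigma)].
\end{equation*}
Hence $\pi_\out$ is $\cE$-optimal, $t_2=0$ and $t_1=\sum_jr_j$. Since $t_1\le r_1+r_2$, it follows that $r_3=0$.

Step 2: We find a complex plane $M$, spanned by one mode of each party, outside which $\pi_\out$ is the vacuum. Let $u_1=Je_1$, where $e_j$ are the coordinate vectors.

If $r_2=0$, let $M$ be spanned by Alice's and Bob's components of $u_1$. Both are nonzero because $t_1>0$. Complete $u_1$ to an orthonormal basis $u_1,u_2$ of $M$.

If $r_2>0$, let $u_2=Je_2$ and let $\Pi$ be the real span of $u_1$ and $u_2$. Put $T=\id_A\oplus(-\id_B)$. By Appendix~\ref{app:spec}, the second exterior powers of the real matrices below satisfy
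\begin{equation*}
\big\|{\wedge^2}(\pi_\out^{-1/2}\,T\,\pi_\out^{1/2})\big\|=e^{2t_1}=e^{2(r_1+r_2)}=\big\|{\wedge^2}\pi_\out^{-1/2}\big\|\,\big\|{\wedge^2}\pi_\out^{1/2}\big\| .
\end{equation*}
Because $r_2>r_3$, the top eigenvalues of $\wedge^2\pi_\out^{1/2}$ and $\wedge^2\pi_\out^{-1/2}$ are simple. Their eigenvectors represent the planes $\Pi$ and $i\Pi$, so equality of the norms forces $T\Pi=i\Pi$. Thus $M=\Pi+i\Pi$ is invariant under $T$, and $T\ne\pm\id$ on $M$. This means that $M$ is spanned by one mode of each party.

Step 3: Write $\pi_\out=\pi_M\oplus\id$ and choose a Schmidt frame of the form $S_M\oplus\id$. By the equality case of Eq.~\eqref{eq:slope}, the linear term of $\cE$ is $h_0'[t_1]\re\tr(GX)$. Here $G$ is supported on $M$, and $\re\tr(GX)$ is the linear term of $t_1$. By Lemma~\ref{lem:test}(a), $G$ is admissible.

Pass to the frame $\pi_\out^{1/2}$, which differs by a unitary on $M$ and in which the noise space is $JV$. Use the basis $u_1,u_2$ of $M$, and take $X$ supported on $M$. The inequality $t_1\le r_1+r_2$ holds for every such $X$, with equality at $X=0$. Comparing first-order terms by Eq.~\eqref{eq:Bslope} gives
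\begin{equation*}
\re\tr(GX)\le\begin{cases}\re X_{11}+\re X_{22},&r_2>0,\\ \re X_{11}+|X_{22}|,&r_2=0.\end{cases}
\end{equation*}
So $G=\diag(1,y)$, with $y=1$ in the first case and $|y|\le1$ in the second. Admissibility is now Eq.~\eqref{eq:satcond} with $\ell(v)=\sqrt y\,u_2^\dagger Jv$. This $\ell$ has the stated form, since $J^\dagger u_2$ is orthogonal to $e_1$, has norm at most one, and equals $e_2$ in the first case.
\end{proof}

One might hope that $\cP=\cB$ holds without condition~\eqref{eq:gap}. It does not.

\begin{proposition}\label{prop:example}
For every $N\ge3$ and $r>0$, there is an $N$-mode Gaussian state with $\cS(\sigma)=r$ and $\cP(\sigma)<\cB(\sigma)=h_0[r]$. Consequently, for $N\ge3$ the potential is not the extension~\eqref{eq:roof} of any function of pure states.
\end{proposition}

\begin{proof}
It suffices to take $N=3$ and append vacua. Let $R=\diag(r,0,0)$ and
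\begin{equation}
V=\left\{\big(z,\;2(\xi+z),\;\tfrac12(\xi-z)\big)\;\middle|\;z\in\mathbb{C},\ \xi\in\mathbb{R}\right\},\qquad\sigma=e^{H_R}(\id+P_V)e^{H_R},
\end{equation}
where $P_V$ is the real orthogonal projector onto $V$. Then $\pi=e^{2H_R}\le\sigma$ has noise space $V$.

On $V$ we have $v_1^2+v_2v_3=\xi^2$, so the matrix $G$ of this form is admissible. Its singular values are $1,\frac12,\frac12$. Von Neumann's trace inequality gives
\begin{equation*}
r+\re\tr(GX)=\re\tr[G(R+X)]\le s_1+\tfrac12(s_2+s_3)\le s_1+s_2,
\end{equation*}
where $s_j=s_j(R+X)$. By Lemmas~\ref{lem:var} and~\ref{lem:test}(b), every pure state below $\sigma$ has $r_1+r_2\ge r$. Hence $\pi$ is $\cS$-optimal, $\cS(\sigma)=r$ and $\cB(\sigma)=h_0[r]$.

Suppose that Eq.~\eqref{eq:satcond} holds. On $V$ we have $\ell=\mu z+\nu\xi$, with $\mu=2\gamma_2-\gamma_3/2$ and $\nu=2\gamma_2+\gamma_3/2$. The polynomial $z^2+(\mu z+\nu)^2$ is real for all complex $z$, so it is constant. Thus $\mu^2=-1$ and $\nu=0$, which gives $\gamma_2=\mu/4$ and $\gamma_3=-\mu$. But then $|\gamma_2|^2+|\gamma_3|^2=17/16>1$. Theorem~\ref{thm:sat} now gives $\cP(\sigma)<h_0[r]$.

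Finally, a function whose extension is $\cP$ must equal $\cB$ on pure states, by Theorem~\ref{thm:N}. Its extension would then be $\cB$.
\end{proof}

\subsubsection{Two copies and the asymptotic rate}

The difficulty with one copy is that equally squeezed modes may have to be paired with unequally squeezed partners. With two copies, each mode can be paired with its twin.

\begin{theorem}\label{thm:copies}
For every $N$-mode Gaussian state $\sigma$ and every even $n$,
\begin{equation}
\cP(\sigma^{\oplus n})=n\,\cQ(\sigma).
\end{equation}
The potential is attained by grouping the copies in twos and applying to each group the fixed circuit
\begin{equation}\label{eq:universal}
(v,v')\mapsto(v_A,v_B)=\Big(\frac{v+iv'}{\sqrt2},\,\frac{v-iv'}{\sqrt2}\Big),\qquad v,v'\in\mathbb{C}^N .
\end{equation}
Furthermore,
\begin{equation}
\lim_{n\to\infty}\frac{\cP(\sigma^{\oplus n})}{n}=\cQ(\sigma)\qquad\text{and}\qquad\tfrac12\cQ(\sigma)\le\cP(\sigma)\le\cQ(\sigma).
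\end{equation}
\end{theorem}

\begin{proof}
Step 1: The circuit~\eqref{eq:universal} commutes with $U\oplus U$ for every interferometer $U$, and $U\oplus U$ is local at the output. We may therefore assume that a $\cQ$-optimal state has the diagonal form $\pi=e^{2H_R}$. The weights $h_0'[2r_j]$ are equal for equal $r_j$ and vanish for $r_j=0$. So Lemma~\ref{lem:var}(b,c) gives
\begin{equation*}
\cQ(\pi_X)=\cQ(\pi)+\sum_jh_0'[2r_j]\re X_{jj}+o(\|X\|).
\end{equation*}
By Lemma~\ref{lem:test}(a),
\begin{equation}\label{eq:Qcond}
\sum_jh_0'[2r_j]\,v_j^2\ge0\quad\text{for all }v\in V .
\end{equation}

Step 2: The state $\pi^{\oplus n}\le\sigma^{\oplus n}$ has noise space $V^{\oplus n}$. List its modes by decreasing squeezing, keeping each mode next to its twin in the same group. The circuit~\eqref{eq:universal} then becomes $W$, and the weights~\eqref{eq:weights} for $f=h_0$ are $h_0'[2r_j]$. Summing Eq.~\eqref{eq:Qcond} over the copies gives Eq.~\eqref{eq:class}. By Proposition~\ref{prop:class}, the output has
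\begin{equation*}
\cE=\cB(\sigma^{\oplus n})=\frac n2\sum_jh_0[2r_j]=n\,\cQ(\sigma).
\end{equation*}
This is optimal by Eq.~\eqref{eq:upper}. The limit follows because $\cP(\sigma^{\oplus n})$ is non-decreasing in $n$.

Step 3: The bound $\cP\le\cQ$ is part of Eq.~\eqref{eq:upper}. For the lower bound, feed $\sigma\oplus\id$ into the circuit~\eqref{eq:universal}. By Eqs.~\eqref{eq:pad} and~\eqref{eq:WRW}, the output has $\cE=\min_{\pi'\le\sigma}\sum_jh_0[r_j(\pi')]$. Concavity of $h_0'$ gives $h_0'[2t]\le2h_0'[t]$, and hence $h_0[2t]\le4h_0[t]$. So this minimum is at least $\cQ(\sigma)/2$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have proved the conjecture of Li \emph{et al.}~\cite{Li} and answered both of their multi-mode questions. The EOF potential of a two-mode Gaussian state is $h_0$ of its SOF. For more modes this value remains an upper bound, and Theorem~\ref{thm:sat} identifies the states that attain it. The proof also explains why loss can help to create entanglement, as observed in Refs.~\cite{Tserkis,Li}. Attenuating an unsqueezed mode costs no squeezing, and it reshapes the noise so that no less entangled preparation is available.

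For any number of modes, an exact equivalence between squeezing and entanglement holds once two copies are available. The relevant squeezing measure is then $\cQ$ rather than the SOF. An array of $N$ balanced beam splitters, chosen without knowledge of the state, does as well per copy as any passive circuit acting on any number of copies. By Ref.~\cite{GA}, $\cQ(\sigma)$ is also the largest entanglement cost per input copy that passive optics can generate.

Two single-copy questions remain. For $N\ge3$, we have no general formula for $\cP$ when condition~\eqref{eq:gap} fails. Theorem~\ref{thm:copies} fixes its value within a factor of two, and Proposition~\ref{prop:example} rules out any formula of the type~\eqref{eq:roof}. We also do not know the best lower bound in terms of the SOF for odd $N\ge3$.

\appendix

\section{Spectral properties of pure states}\label{app:spec}

Here we prove Eq.~\eqref{eq:major} and Lemma~\ref{lem:var}. Following Ref.~\cite{GA}, we compare $\pi$ with $T\pi T$, where $T=\id_A\oplus(-\id_B)$. In the Schmidt form~\eqref{eq:schmidt}, $T$ commutes with $L$ and anticommutes with $H_Y$. So $\pi^{-1}T\pi T$ is similar to $e^{-4H_Y}$. Its eigenvalues are $e^{\pm2t_j}$, each taken twice, and the rest equal one. They are also the squared singular values of $\pi^{-1/2}T\pi^{1/2}$.

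For positive definite $A$ and $B$, let $\Lambda_l(A,B)$ be the product of the $l$ largest eigenvalues of $A^{-1}B$. Equivalently, it is the least $c$ with $\wedge^lB\le c\,{\wedge^l}A$. Then
\begin{equation}\label{eq:Lambda}
\ln\Lambda_{2l}(\pi,T\pi T)=4\sum_{j\le l}t_j,\qquad\ln\Lambda_l(\id,\pi)=2\sum_{j\le l}r_j .
\end{equation}
Equation~\eqref{eq:major} follows from
\begin{equation*}
\Lambda_{2l}(\pi,T\pi T)\le\|{\wedge^{2l}}\pi^{-1}\|\,\|{\wedge^{2l}}\pi\|=e^{4(r_1+\dots+r_{2l})}.
\end{equation*}

\emph{Part (a).} We use the exterior-power method of Ando and Hiai~\cite{AH}. The weighted geometric mean $A\#_\epsilon B=A^{1/2}(A^{-1/2}BA^{-1/2})^\epsilon A^{1/2}$ is monotone in both arguments and commutes with congruences and exterior powers. It also satisfies $(aA)\#_\epsilon(bB)=a^{1-\epsilon}b^\epsilon(A\#_\epsilon B)$. The second description of $\Lambda_l$ therefore gives
\begin{equation*}
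\Lambda_l(A_0\#_\epsilon A_1,\,B_0\#_\epsilon B_1)\le\Lambda_l(A_0,B_0)^{1-\epsilon}\,\Lambda_l(A_1,B_1)^\epsilon .
\end{equation*}
Since $\pi_{\epsilon X}=\pi\#_\epsilon\pi_X$, Eq.~\eqref{eq:Lambda} shows that all partial sums of the $r_j$ and of the $t_j$ obey Eq.~\eqref{eq:convex}. Thus the vector $t(\pi_{\epsilon X})$ is weakly majorised by $(1-\epsilon)t(\pi)+\epsilon\,t(\pi_X)$. As $f$ is increasing and convex, $\cE_f$ obeys Eq.~\eqref{eq:convex} too.

\emph{Part (b).} We use first-order perturbation theory. Let a Hermitian matrix have an eigenvalue $\mu$ with spectral projector $P$. A Hermitian perturbation $\Delta$ shifts this eigenvalue by the eigenvalues of $P\Delta P$ on $\ran P$, up to $O(\|\Delta\|^2)$.

Apply this to $\pi_X=e^{H_R}e^{2H_X}e^{H_R}$, with $P$ the projector of $H_R$ for the eigenvalue $\mu$. The logarithms of the perturbed eigenvalues are $2\mu+2\lambda+O(\|X\|^2)$, where $\lambda$ runs over the eigenvalues of $PH_XP$. To the same order, these are the eigenvalues of $2H_{R+X}$. This proves the first formula.

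In the Schmidt frame, put $X'=TXT$. Then $\pi_X^{-1}T\pi_XT$ is similar to the positive matrix
\begin{equation*}
e^{-H_X}e^{-2H_Y}e^{2H_{X'}}e^{-2H_Y}e^{-H_X}.
\end{equation*}
By the same argument, the logarithms of its eigenvalues agree up to $O(\|X\|^2)$ with the eigenvalues of $-2H_{2Y+X-X'}$. The matrix $2Y+X-X'$ has zero diagonal blocks and off-diagonal block $\Theta+2X_{AB}$. This proves the second formula.

\emph{Part (c).} Apply the same rule to the Hermitian dilation $\left(\begin{smallmatrix}0&D\\D^\dagger&0\end{smallmatrix}\right)$, perturbed by the dilation of $\Delta$. The eigenspace for $d>0$ is spanned by the vectors $(e_j,e_j)/\sqrt2$ with $d_j=d$. On it, the compressed perturbation has trace $\sum_{j:d_j=d}\re\Delta_{jj}$. On the kernel, the compressed perturbation is the dilation of $\Delta_0$, whose positive eigenvalues sum to $\|\Delta_0\|_1$. The weights are constant on each group of equal $d_j$, so the formula follows. \qed

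\section{Proof of the optimality test}\label{app:test}

Here we prove Lemma~\ref{lem:test}. As in Ref.~\cite{ILW}, we linearise the constraint by a Cayley transform, which we centre at $\pi$. Put $\phi=S^{-1}(\sigma-\pi)S^{-\top}$ and $\Phi=\phi(2\cdot\id+\phi)^{-1}$. Both matrices are positive semidefinite with range $V$. Inversion reverses the order of positive definite matrices, so
\begin{equation}\label{eq:cayley}
\pi_X\le\sigma\iff e^{2H_X}\le\id+\phi\iff\tanh H_X\le\Phi .
\end{equation}
Note that an odd function of a matrix $H_X$ is again of the form $H_Z$.

\emph{Part (a).} Let $\mathcal C$ be the convex cone generated by the matrices $c\,vv^\top$ with $v\in V$ and $\re c>0$. For such a generator $X$ and any vector $u$, write $u^\dagger v=a+ib$, so that $a=\langle u,v\rangle$. Maximising over $b$ gives
\begin{equation*}
\langle u,H_Xu\rangle=\re[c\,(a+ib)^2]\le\frac{|c|^2}{\re c}\,\langle u,v\rangle^2 .
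\end{equation*}
Since $v\in\ran\Phi$, the right side is at most a constant times $\langle u,\Phi u\rangle$. So every $X\in\mathcal C$ satisfies $\epsilon H_X\le\Phi$ for small $\epsilon>0$.

Define $X_\epsilon=\epsilon X+O(\epsilon^3)$ by $\tanh H_{X_\epsilon}=\epsilon H_X$. Then $\pi_{X_\epsilon}\le\sigma$ by Eq.~\eqref{eq:cayley}. Optimality of $\pi$ gives $\max_{G\in\mathcal G}\re\tr(GX)\ge0$ for all $X\in\mathcal C$. The function $\re\tr(GX)$ is bilinear, both sets are convex and $\mathcal G$ is compact. The minimax theorem~\cite{Sion} therefore yields a single $G\in\mathcal G$ with $\re\tr(GX)\ge0$ on all of $\mathcal C$. Thus $\re(c\,v^\top Gv)\ge0$ whenever $v\in V$ and $\re c>0$, which forces $v^\top Gv\ge0$.

\emph{Part (b).} Let $G$ be admissible. Steps 1 and 2 show that
\begin{equation}\label{eq:claim}
H_Z\le\Phi\quad\Longrightarrow\quad\re\tr(GZ)\ge0 .
\end{equation}

Step 1: If $u$ is orthogonal to $V+iV$, then both $u$ and $iu$ lie in $\ker\Phi$. The quadratic form of $H_Z$ is non-positive on both and takes opposite values on them, so it vanishes. Since $\Phi-H_Z\ge0$, it follows that $H_Zu=0$. Hence $\ran Z\subset V+iV$.

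Let $V_0=V\cap iV$, and let $V_1$ be a real complement of $V_0$ in $V$. A complex basis $\{v^{(a)}\}_{a\in I_0}$ of $V_0$ and a real basis $\{v^{(a)}\}_{a\in I_1}$ of $V_1$ together form a complex basis of $V+iV$. So we may write
\begin{equation*}
Z=\sum_{a,b}z_{ab}\,v^{(a)}v^{(b)\top},\qquad z_{ab}=z_{ba}.
\end{equation*}

Step 2: By admissibility and polarisation, $v^\top Gv'$ is real for all $v,v'\in V$. The matrix $g_{ab}=v^{(a)\top}Gv^{(b)}$ is thus real and positive semidefinite. For $a\in I_0$ we also have $iv^{(a)}\in V$, so $ig_{ab}$ is real and $g_{ab}=0$. Therefore
\begin{equation*}
\re\tr(GZ)=\sum_{a,b\in I_1}g_{ab}\re z_{ab}.
\end{equation*}
Given real numbers $\xi_a$, choose $u$ with $u^\dagger v^{(a)}=0$ for $a\in I_0$ and $u^\dagger v^{(a)}=i\xi_a$ for $a\in I_1$. Then $u$ is orthogonal to $V$, so
\begin{equation*}
0\ge\langle u,H_Zu\rangle=-\sum_{a,b\in I_1}\xi_a\xi_b\re z_{ab}.
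\end{equation*}
Hence $(\re z_{ab})_{a,b\in I_1}$ is positive semidefinite as well, and Eq.~\eqref{eq:claim} follows.

Step 3: Let $\pi_X\le\sigma$. For $0<\epsilon\le1$, convexity of the exponential gives
\begin{equation*}
e^{2\epsilon H_X}\le(1-\epsilon)\id+\epsilon\,e^{2H_X}\le\id+\phi .
\end{equation*}
So Eq.~\eqref{eq:claim} applies to $H_Z=\tanh(\epsilon H_X)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $\re\tr(GX)\ge0$. By Eq.~\eqref{eq:convex},
\begin{equation*}
\cF(\pi_X)-\cF(\pi)\ge\liminf_{\epsilon\downarrow0}\frac{\cF(\pi_{\epsilon X})-\cF(\pi)}{\epsilon}\ge\re\tr(GX)\ge0 .
\end{equation*}
Thus $\pi$ is $\cF$-optimal. \qed

\end{document}
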